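# Newton Polytopes and the Determinant of Cohomology

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $f$ be a Laurent polynomial over an arbitrary field, nondegenerate with respect to an $n$-dimensional lattice polytope $P$. We compute the determinant of the Galois action on the $\ell$-adic cohomology of the hypersurface $f=0$ in the torus. Up to an explicit Tate twist, it is the quadratic character of $\pm E_P^{\,n}\prod_\Gamma E_\Gamma$. Here $E$ is the principal $A$-determinant, $\Gamma$ runs over the facets of $P$, and the sign is a product of elementary signs over the simplices of any regular triangulation.

This extends Saito's answer to a question of Serre from projective space to all Newton polytopes. We deduce the sign of the functional equation for smooth toric hypersurfaces, a Stickelberger theorem for sparse systems, and a closed formula for the determinant of Frobenius of multiplicative character sums.

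## Introduction

The sign of the Galois action on the roots of a polynomial is the quadratic character of its discriminant. Over finite fields this is the theorem of Pellet (1878) and Stickelberger (1897); see [Sw] for characteristic 2. In higher dimension the sign is replaced by the determinant of the $\ell$-adic cohomology, which gives the constant in the functional equation of the zeta function. Serre asked how to express it through the discriminant of a defining equation, and Saito [S3] did so for smooth hypersurfaces in projective space. Complete intersections in projective space and double covers were treated by Terakado [Te] and by Costa, Elsenhans and Jahnel [CEJ], who applied the result to Picard ranks of K3 surfaces.

For polynomials that are nondegenerate with respect to a Newton polytope, the Euler characteristic, the Hodge numbers and the weights have long been known [Kh1, DK, DL]. We know of no corresponding formula for the determinant. Saito's argument uses two facts: the singular hypersurfaces form an irreducible divisor, and smooth ones exist in every characteristic. For a general polytope the analogues of both are false.

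We define the *signed discriminant* of an arbitrary lattice polytope (Definition 2.2) and prove that it gives the determinant over every field (Theorem 2.3). Saito's theorem then extends to all smooth projective toric varieties (Theorem 3.1), and Stickelberger's theorem extends to systems of equations (Theorem 3.3). We also compute the determinant twisted by a multiplicative character (Theorem 4.3).

On the arithmetic side, the use of a universal family and of complex conjugation comes from [S3]. Saito's general results compare the determinant with the de Rham discriminant [S2], and express the ratio of a tamely twisted determinant to the untwisted one [S1]. The dependence on the character in Theorem 4.3 is an explicit toric counterpart of the latter; see [LS] for an analogue concerning periods.

On the polyhedral side, we use a tropical degeneration formula of the kind proved by Katz and Stapledon [KS], and an induction of Betke and Kneser [BK]. We find the sign of a product of roots by degenerating to binomial systems, as Khovanskii [Kh2] and Arkhipova and Esterov [AE] did.

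## Structure of the paper

Section 1 collects what we need about polytopes, resultants and cohomology.

Section 2 introduces the signed discriminant and proves the main theorem. Real hypersurfaces determine the answer up to a constant, and a degeneration determines the constant.

Section 3 treats compact hypersurfaces and systems of equations.

Section 4 computes the product of the critical points of a Laurent polynomial and applies it to character sums.

## 1. Preliminaries

### 1.1. Newton Polytopes and Nondegenerate Polynomials

Throughout, $P\subset\mathbb R^n$ is a lattice polytope of dimension $n\ge1$, and $f=\sum_{a\in P\cap\mathbb Z^n}c_ax^a$. The zero set of $f$ in the torus $T=\mathbb G_m^n$ is $Z(f)$. We put $\theta_i=x_i\partial/\partial x_i$, and $s^\nu=(s^{\nu_1},\dots,s^{\nu_n})\in T$ for a scalar $s$ and $\nu\in\mathbb Z^n$. The Euler characteristic with compact supports is denoted by $e$.

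Let $V(P)$ be $n!$ times the volume of $P$. A lattice polytope $G$ of smaller dimension is always considered in the lattice $\operatorname{aff}G\cap\mathbb Z^n$, with its own volume $V(G)$ and its own torus $T_G$, a quotient of $T$. For a face $G$ of $P$, the truncation $f_G=\sum_{a\in G}c_ax^a$ defines a hypersurface $Z_G\subset T_G$. A point has volume 1.

The letter $\Gamma$ always denotes a facet, and $S(P)=\sum_\Gamma V(\Gamma)$. Let $h_\Gamma$ be the affine function that vanishes on $\Gamma$ and whose linear part is the primitive inner normal $\nu_\Gamma$.

**Definition 1.1.** A polynomial $f$ over a field $k$ is *nondegenerate* if, for every face $G$ including $P$, the system $f_G=\theta_1f_G=\dots=\theta_nf_G=0$ has no solution in $T(\bar k)$.

Take a smooth projective toric variety whose fan refines the normal fan of $P$. If $f$ is nondegenerate, the closure of $Z(f)$ is smooth and transversal to the orbits. Over $\mathbb C$ we have $e(Z(f))=(-1)^{n-1}V(P)$ [Kh1].

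**Definition 1.2.** A function $\omega\colon P\cap\mathbb Z^n\to\mathbb Z$ is a *generic lifting* if every lower face of the convex hull of its graph is a simplex that contains no points of the graph other than its vertices.

The lower faces project to a triangulation of $P$. We write $\sigma$ for its $n$-simplices and $\tau$ for its $(n-1)$-simplices that do not lie in $\partial P$. We put
$$f_t=\sum_a t^{\omega(a)}x^a .$$
For a rational function $R$ of the coefficients, $\operatorname{lc}_\omega R$ is the coefficient of the lowest power of $t$ in $R(f_t)$. For a simplex $\rho$, let $u_\rho$ be the sum of the monomials $x^a$ over its vertices.

**Lemma 1.3** (cf. [BK]). *Let $\delta$ map the $n$-dimensional lattice polytopes to an abelian group. Suppose that $\delta(P)=\sum_\sigma\delta(\sigma)$ for every $P$ and every generic lifting, and that $\delta$ vanishes on simplices of volume 1. Then $\delta=0$.*

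◁ It suffices to treat a simplex $\rho$, by induction on $V(\rho)$. If $V(\rho)>1$, some lattice point has non-integer barycentric coordinates. Their fractional parts add up to an integer $j\ge1$, and more than $j$ of them are nonzero. Subtract 1 from $j-1$ of the nonzero fractional parts. We get the barycentric coordinates $\lambda_i$ of a lattice point $b$, with all $|\lambda_i|<1$.

In $\operatorname{conv}(\rho,b)$, lift the vertices of $\rho$ to height 0, the point $b$ to height $\pm1$, and the other lattice points very high. Both liftings are generic, and exactly one of the two triangulations contains $\rho$. All their other $n$-simplices have volumes of the form $|\lambda_i|V(\rho)<V(\rho)$. ▷

### 1.2. Resultants and Products of Roots

Let $\operatorname{Res}_P(f_0,\dots,f_n)$ be the sparse resultant of $n+1$ polynomials supported in $P$, normalized as in [DS]. It is defined up to sign, is a power of an irreducible polynomial over $\mathbb Z$, and has degree $V(P)$ in each $f_i$. For a point, it is the coefficient of $f_0$.

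**Theorem 1.4** ([GKZ, Chapter 8], [DS, Section 1]).

(a) *Over any field, $\operatorname{Res}_P$ vanishes exactly when the truncations of the $f_i$ to some face have a common zero in $T(\bar k)$.*

(b) *Applying a matrix $g$ to the tuple $(f_0,\dots,f_n)$ multiplies $\operatorname{Res}_P$ by $(\det g)^{V(P)}$.*

(c) *Over $\mathbb C$, suppose that all $R_\Gamma=\operatorname{Res}_\Gamma(f_{1,\Gamma},\dots,f_{n,\Gamma})$ are nonzero. Then $f_1=\dots=f_n=0$ has $V(P)$ roots $\xi\in T$, counted with multiplicity, and*
$$\prod_\xi f_0(\xi)=\pm\operatorname{Res}_P\cdot\prod_\Gamma R_\Gamma^{-h_\Gamma(0)},\qquad \prod_\xi\xi=(\pm1,\dots,\pm1)\prod_\Gamma R_\Gamma^{\nu_\Gamma}.$$

Part (a) holds in every characteristic for the following reason. Over $\mathbb Z$, the incidence scheme is a vector bundle over the projective toric scheme of $P$. Its image in the space of coefficients is therefore closed and irreducible, so it is the closure of its generic fibre.

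**Definition 1.5.** The *principal determinant* is $E_P(f)=\operatorname{Res}_P(f,\theta_1f,\dots,\theta_nf)\in\mathbb Z[c]$. For a face $G$, we write $E_G$ for $E_G(f_G)$.

By (b), $E_P$ does not depend on the lattice coordinates, up to sign. By (a), the nondegenerate polynomials are the points of $U=\operatorname{Spec}\mathbb Z[c,1/E_P]$, and every $E_G$ is invertible on $U$.

We need two identities. The first follows from (b), in coordinates where $h_\Gamma(a)=a_n$:
$$\operatorname{Res}_\Gamma(\theta_1f_\Gamma-\beta_1f_\Gamma,\dots,\theta_nf_\Gamma-\beta_nf_\Gamma)=\pm h_\Gamma(\beta)^{V(\Gamma)}E_\Gamma .\tag{1}$$
For the second, let $K$ be a positive integer. By (a), $\operatorname{Res}_{KP}(f_i(x^K))$ and $\operatorname{Res}_P(f_i)$ have the same irreducible zero set. Comparing degrees and using (b), we get
$$E_{KP}(f(x^K))=\mathrm{const}\cdot E_P(f)^{K^n},\qquad \mathrm{const}\ne0 .\tag{2}$$

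**Theorem 1.6** ([GKZ, Chapter 10, Theorem 1.4]). *For a generic lifting $\omega$, the part of $E_P$ of lowest $\omega$-weight is the monomial*
$$\pm\prod_\sigma\Big(V(\sigma)\prod_{a\text{ a vertex of }\sigma}c_a\Big)^{V(\sigma)} .$$
*In particular, $E_\sigma(u_\sigma)=\pm V(\sigma)^{V(\sigma)}$.*

If $P\cap\mathbb Z^n$ generates an affine sublattice of index $j$, then $E_P=\pm j^{V(P)}(E')^j$, where $E'$ is computed in that sublattice. So the general case follows from the case $j=1$.

### 1.3. Determinants of Cohomology

Fix a prime $\ell$, different from the characteristic of the field under consideration. Let $\mathbb L$ be the Galois character of $\mathbb Q_\ell(-1)$. Over $\mathbb F_q$ it takes the geometric Frobenius to $q$.

**Definition 1.7.** For a variety $W$ over $k$, put
$$\det W=\bigotimes_i\det H^i_c(W_{\bar k},\overline{\mathbb Q}_\ell)^{(-1)^i}.$$

For a real variety, complex conjugation acts on this virtual representation with trace $e(W(\mathbb R))$. Hence
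$$(\det W)(\mathrm{conj})=(-1)^{(e(W(\mathbb C))-e(W(\mathbb R)))/2}.\tag{3}$$
In particular, the two Euler characteristics have the same parity.

A character $\chi$ of $\mu_m^n$ defines, through the covering $x\mapsto x^m$, a rank one sheaf $\mathcal L_\chi$ on $T$ over $\mathcal O_m=\mathbb Z[\mu_m,1/m\ell]$. We normalize it so that over a finite field $k$ its trace function is $\chi(x^{(|k|-1)/m})$. For $W\subset T$, let $\det(W,\chi)$ be the determinant with coefficients in $\mathcal L_\chi$. We put $\chi_\Gamma(s)=\chi(s^{\nu_\Gamma})$.

**Lemma 1.8.** *The characters $\det(Z(f),\chi)$ are the specializations of a character of $\pi_1(U\otimes\mathcal O_m)$. For $m=1$ this character is $\mathbb L^{w'(P)}\mathcal E_P$, where $w'(P)\in\mathbb Z$ and $\mathcal E_P^2=1$.*

◁ The universal hypersurface over $U$ is the complement of a relative normal crossings divisor in a smooth projective family. Its cohomology sheaves are therefore lisse. The twisted ones are direct summands of those of the nondegenerate family $f(x^m)$.

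By inclusion–exclusion, $\det Z$ is an alternating product of the characters $\det X$ of the closed strata $X$, which are smooth and projective. If $X$ has relative dimension $d$, Poincaré duality gives $(\det X)^2=\mathbb L^{d\,e(X)}$, and $d\,e(X)$ is even. ▷

**Definition 1.9.** Let $R\in\mathbb Z[c]$, and let $f$ be defined over $k$ with $R(f)\neq0$. If $\operatorname{char}k\ne2$, then $[R]_f$ is the quadratic character of $k(\sqrt{R(f)})$. If $\operatorname{char}k=2$ and $R=A^2+4B$ with $A,B\in\mathbb Z[c]$, then $[R]_f$ is the quadratic character of the splitting field of $y^2+A(f)y-B(f)$.

**Lemma 1.10** (cf. [S3]). *Let $R\in\mathbb Z[c]$ be invertible on an open set $U'\subset\operatorname{Spec}\mathbb Z[1/\ell,c]$. Let $\mathcal E$ be a quadratic character of $\pi_1(U')$ given by $\sqrt R$ at the generic point. If $U'$ has a point of characteristic 2, then $R$ is a square modulo 4. At every point $f$ of $U'$, the character $\mathcal E$ specializes to $[R]_f$.*

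◁ Étale coverings of a normal scheme that agree generically agree everywhere. This settles the points where 2 is invertible.

Suppose that $U'$ has a point of characteristic 2. Then $\mathcal E$ defines an étale quadratic algebra over the discrete valuation ring $\mathbb Z[c]_{(2)}$. Hence $R=a^2+4b$ with $a,b$ in this ring. The reduction of $R$ is a square in $\mathbb F_2(c)$, hence in $\mathbb F_2[c]$. Lift its square root to $A\in\mathbb Z[c]$. Then $A\equiv a$ modulo 2, so $R=A^2+4B$, and $B\in\mathbb Z[c]$ by Gauss's lemma. The covering $y^2+Ay-B=0$ is étale over $U'$ and agrees with $\mathcal E$ generically. ▷

## 2. The Signed Discriminant

The main theorem is stated in Subsection 2.1, and its proof is outlined in Subsection 2.2. Subsections 2.3 and 2.4 supply the two ingredients, which are combined in Subsection 2.5.

### 2.1. Definition and the Main Theorem

**Definition 2.1.** Let $\sigma$ be a lattice simplex of dimension $n\ge1$. Put $N(\sigma)=2^{n-r}$, where $r$ is the rank over $\mathbb F_2$ of its edge vectors. The *sign* of $\sigma$ is
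$$\varepsilon(\sigma)=(-1)^{(nV(\sigma)-S(\sigma)+N(\sigma))/2}.$$

A simplex of volume 1 has sign $+1$. We also put
$$w(P)=(-1)^{n-1}\,\frac{(n-1)V(P)-S(P)}2\quad\text{for } n\ge2,\qquad w(P)=0\quad\text{for }n=1.$$
The proof below shows that $w(P)$ and the exponent in Definition 2.1 are integers.

**Definition 2.2.** Choose a generic lifting $\omega$. The *signed discriminant* of $P$ is
$$\Delta_P=\pm E_P^{\,n}\prod_\Gamma E_\Gamma ,$$
with the sign chosen so that $\operatorname{lc}_\omega\Delta_P$ has the sign $\prod_\sigma\varepsilon(\sigma)$. For a point we put $\Delta=1$.

**Theorem 2.3.** *The polynomial $\Delta_P$ does not depend on $\omega$. It is a square modulo 4 whenever a nondegenerate polynomial exists in characteristic 2. For every nondegenerate polynomial $f$ over any field,*
$$\det Z(f)=\mathbb L^{w(P)}\,[\Delta_P]_f .$$

**Example 2.4.** For $P=[0,d]$ we get $\Delta_P=c_0^2c_d^2\operatorname{disc}f$, which is the classical statement.

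Now let $f=1+x+y+xyz^d$ with $d$ odd. Its Newton tetrahedron has $V=d$, $S=4$ and $N=1$. Hence $\Delta_P(f)=(-1)^{(d-1)/2}d^{3d}$. In characteristic dividing $d$ this tetrahedron supports no nondegenerate polynomial.

### 2.2. The Plan of the Proof

The character $\mathcal E_P$ is given by the square root of a unit on $U_{\mathbb Q}$. We show that such a unit is determined, up to a square and a constant, by its signs at real points. By (3), these signs are determined by $e(Z(f)(\mathbb R))$ modulo 4, which we compute from the product of the critical values of $f$.

What remains is a rational constant depending on $P$. A degeneration shows that it is multiplicative over triangulations, so it is trivial by Lemma 1.3.

### 2.3. Real Hypersurfaces

In this subsection $f$ is real and nondegenerate. For nonvanishing real functions of $f$, we write $A\sim B$ if the sign of $AB$ does not depend on $f$.

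Put $z_G=e(Z_G(\mathbb R))$ and $\eta_G=(\det Z_G)(\mathrm{conj})$. By (3), the parity of $z_G$ does not depend on $f$.

Call a face $G$ *even* if $\operatorname{aff}G$ contains a point $a\in2\mathbb Z^n$, and *odd* otherwise. Thus $P$ is even, and a facet $\Gamma$ has the parity of $h_\Gamma(0)$. For an even face, put
$$m_G=e\big(\{x\in T_G(\mathbb R): x^{-a}f_G(x)<0\}\big).$$

**Lemma 2.5.** *If $G$ is even, then $(-1)^{m_G}\sim E_G\prod_HE_H$, where $H$ runs over the odd facets of $G$.*

◁ The statement is clear for a vertex. Otherwise, move the origin to $a$ and work in the lattice of $G$. This does not change the parities of the faces of $G$, so we may assume $G=P$.

Replace $f$ by $x^{-b}f(x^K)$ with $K$ odd and $b\in2\mathbb Z^n$. This preserves $m_P$ and the parities of the facets. By (2), it preserves each principal determinant up to $\sim$. So we may assume that the origin is interior to $P$.

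Apply Theorem 1.4(c) to $f,\theta_1f,\dots,\theta_nf$, and use (1) with $\beta=0$. The product of the critical values of $f$ is
$$\prod_\xi f(\xi)=\mathrm{const}\cdot E_P\prod_\Gamma E_\Gamma^{-h_\Gamma(0)} .$$
Let $\mu_t$ be the number of complex critical points with $f(\xi)=t$, counted with multiplicity. Non-real critical values come in conjugate pairs. Hence the left side has the sign $(-1)^{\sum_{t<0}\mu_t}$.

The polynomials $f-t$ have the same truncations to proper faces as $f$. So the closures of all levels of $f$ are transversal to the toric boundary, and only the critical points change their Euler characteristic:
$$e(\{f=t\}(\mathbb C))=(-1)^{n-1}(V(P)-\mu_t).$$
For real $t$, the real level has Euler characteristic of the same parity. Fubini's theorem for the Euler characteristic, applied over the ray $t<0$, gives $m_P\equiv V(P)+\sum_{t<0}\mu_t \pmod 2$. ▷

**Lemma 2.6.** *We have $\eta_P\sim E_P^{\,n}\prod_\Gamma E_\Gamma$.*

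◁ Take the closure of the positive orthant in a smooth real toric variety as in Subsection 1.1. It is a compact manifold with corners. Let $Y$ be the disjoint union of $2^n$ copies of it, indexed by $s\in\{\pm1\}^n$, so that the interior of $Y$ is $T(\mathbb R)$.

The function $f(sx)/\sum_{a\in P\cap\mathbb Z^n}x^a$ extends to a smooth function $\hat f$ on $Y$. By nondegeneracy, zero is a regular value of $\hat f$ on every stratum. Thus $\{\hat f=0\}$ and $\{\hat f\le0\}$ are compact topological manifolds with boundary, of dimensions $n-1$ and $n$.

Let $G$ be a face of codimension $c$. Let $Y_G$ be the union of the strata whose cones have support face $G$. A cone of dimension $j$ gives the stratum $\{\pm1\}^n\times T_G(\mathbb R)_{>0}\times\mathbb R^{c-j}$, on which $\hat f$ has the sign of $f_G(sx)$. These cones partition the open normal cone of $G$, so $\sum(-1)^{c-j}=1$.

The natural map $\{\pm1\}^n\times T_G(\mathbb R)_{>0}\to T_G(\mathbb R)$ has $2^c$ sheets. The sign of $f_G(sx)$ is constant on its fibres if $G$ is even. If $G$ is odd, the two signs occur equally often on each fibre outside the zero set. Therefore
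$$e(Y_G\cap\{\hat f=0\})=2^cz_G,\qquad e(Y_G\cap\{\hat f<0\})=\begin{cases}2^cm_G,&G\text{ even},\\ 2^{c-1}\big((-2)^{\dim G}-z_G\big),&G\text{ odd}.\end{cases}$$

For a compact manifold $W$ of odd dimension, $e(\partial W)=-2e(\operatorname{int}W)$. We now argue by induction on $n$, the statement for a point being trivial.

**Case 1: $n$ is even.** Take $W=\{\hat f=0\}$. Then $-2z_P=\sum_{G\ne P}2^cz_G$. The parities of the $z_G$ are constant, so $z_P+\sum_\Gamma z_\Gamma$ is constant modulo 4. Hence $\eta_P\sim\prod_\Gamma\eta_\Gamma$. By induction $\eta_\Gamma\sim E_\Gamma\prod_HE_H$, the product being over the facets of $\Gamma$. Each $H$ lies in two facets of $P$, so $\eta_P\sim\prod_\Gamma E_\Gamma$.

**Case 2: $n$ is odd.** Take $W=\{\hat f\le0\}$. Then
$$-2m_P=z_P+\sum_{G\ne P}\Big(2^cz_G+e(Y_G\cap\{\hat f<0\})\Big).$$
The terms $2z_\Gamma$, and all terms with $c\ge2$, are constant modulo 4. Hence
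$$z_P\equiv 2m_P+\sum_{\Gamma\text{ even}}2m_\Gamma+\sum_{\Gamma\text{ odd}}z_\Gamma+\mathrm{const}\pmod 4 .$$
By Lemma 2.5 and induction,
$$\eta_P\sim\Big(E_P\prod_{\Gamma\text{ odd}}E_\Gamma\Big)\prod_{\Gamma\text{ even}}\Big(E_\Gamma\prod_{H\subset\Gamma,\ H\text{ odd}}E_H\Big)\prod_{\Gamma\text{ odd}}\ \prod_{H\subset\Gamma}E_H ,$$
where $H$ denotes a face of codimension 2. Every face of an odd facet is odd. So each odd $H$ occurs twice, no even $H$ occurs, and $\eta_P\sim E_P\prod_\Gamma E_\Gamma$. ▷

**Proposition 2.7.** *On $U_{\mathbb Q}$, the character $\mathcal E_P$ is given by the square root of a rational multiple of $E_P^{\,n}\prod_\Gamma E_\Gamma$.*

◁ The ring $\mathbb Q[c,1/E_P]$ is factorial, so $\mathcal E_P$ is given by the square root of a unit $R$. At real points $R\sim\eta_P$. By Lemma 2.6, the unit $R'=RE_P^{\,n}\prod_\Gamma E_\Gamma$ has constant sign on $U(\mathbb R)$.

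For a face $G$, the pairs $(x,f)$ that solve the system of Definition 1.1 form a vector bundle over $T$, defined over $\mathbb Q$. The hypersurface $E_P=0$ is the union of the images of these bundles. So real points are Zariski dense in each of its irreducible components. Each component therefore has a smooth real point lying on no other component. Crossing it at that point shows that $R'$ has even order along it. Thus $R'$ is a constant times a square. ▷

### 2.4. Degenerating to Simplices

Let $k=\mathbb Q(\mu_m)$, and let $\omega$ be a generic lifting. By Theorem 1.6, $f_t$ is nondegenerate over the Puiseux field $\bigcup_jk((t^{1/j}))$. This field has the same absolute Galois group as $k$. A series with lowest coefficient 1 has roots of all orders in it.

Put $e_\tau=e(Z(u_\tau))$, computed in $T_\tau$. It equals $(-1)^nV(\tau)$ for $n\ge2$ and $0$ for $n=1$. We define $\nu_\tau$ and $\chi_\tau$ using either of the two simplices adjacent to $\tau$.

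**Lemma 2.8** (cf. [KS]). *For every character $\chi$ of $\mu_m^n$,*
$$\det(Z(f_t),\chi)=\prod_\sigma\det(Z(u_\sigma),\chi)\prod_{\tau:\ \chi_\tau=1}\mathbb L^{-e_\tau}.$$

◁ Let $Z'=\{f_t(x^m)=0\}$. For a simplex $\rho$ of the triangulation, of any dimension, let $Z'_\rho\subset T_\rho$ be defined by $u_\rho(x^m)$. The group $\mu_m^n$ acts on these varieties.

The function $\min_a(m\langle v,a\rangle+\omega(a))$ divides $\mathbb R^n$ into open cells $C_\rho$ of dimension $n-\dim\rho$. After replacing $t$ by a root of $t$, this decomposition has a refinement with integer vertices such that the cones over its cells are unimodular ([KKMS], [HK, Section 2]). The refinement defines a proper toric scheme over $k[[t]]$. Its special fibre is reduced and, together with the horizontal toric divisors, has strict normal crossings.

The orbits in the special fibre correspond to the cells $C$ of the refinement. Such an orbit lies on a horizontal divisor exactly when $C$ is unbounded. If $C\subset C_\rho$, the closure of $Z'$ meets the orbit in the smooth hypersurface
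$$Z'_\rho\times\mathbb G_m^{\,n-\dim\rho-\dim C}.$$
So this closure and its intersections with the horizontal strata are strictly semistable.

For a strictly semistable scheme, the $j$-th sheaf of nearby cycles is $\bigwedge^j(\mathbb Q_\ell(-1)^r)$ on a stratum where exactly $r+1$ components meet [I, Section 3]. Here $r=\dim C$. The group $\mu_m^n$ preserves every toric divisor, so it acts trivially on these constant sheaves. Translations also act trivially on the cohomology of a torus. Apply this to all horizontal strata and use inclusion–exclusion. In the Grothendieck group of representations of $\operatorname{Gal}(\bar k/k)\times\mu_m^n$ we get
$$[H^*_c(Z')]=\sum_\rho b_\rho\,[H^*_c(Z'_\rho)]\,(\mathbb L-1)^{n-\dim\rho},\qquad b_\rho=\sum_{C\subset C_\rho\text{ bounded}}(-1)^{\dim C}.$$

Now take the isotypic part corresponding to $\mathcal L_\chi$, and then its determinant. Multiples of $(\mathbb L-1)^2$ have trivial determinant, so only $\dim\rho\ge n-1$ matters. The number $b_\rho$ is $1$, $-1$ or $0$ according as $C_\rho$ is a point, a segment or a ray. These cases are the simplices $\sigma$, the simplices $\tau$, and the boundary $(n-1)$-simplices.

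The subgroup $\{s^{\nu_\tau}:s\in\mu_m\}$ acts trivially on $Z'_\tau$. So the isotypic part of $H_c^*(Z'_\tau)$ vanishes unless $\chi_\tau=1$. In that case it is the cohomology of a rank one local system on $Z(u_\tau)$, and has virtual rank $e_\tau$. Its product with $1-\mathbb L$ then has determinant $\mathbb L^{-e_\tau}$. ▷

### 2.5. Proof of Theorem 2.3

By Proposition 2.7, $\mathcal E_P$ is given by the square root of $\gamma_P\Delta'_P$. Here $\Delta'_P=\pm E_P^{\,n}\prod_\Gamma E_\Gamma$, and $\gamma_P$ is a positive rational number, defined modulo squares.

Apply Lemma 2.8 with $m=1$. The character $\mathbb L$ has infinite order over $\mathbb Q$, so we get two relations:
$$w'(P)=\sum_\sigma w'(\sigma)-\sum_\tau e_\tau,\qquad \gamma_P\operatorname{lc}_\omega\Delta'_P\equiv\prod_\sigma\gamma_\sigma\Delta'_\sigma(u_\sigma)\ \bmod (\mathbb Q^*)^2 .\tag{4}$$

Since $\sum_\sigma S(\sigma)=S(P)+2\sum_\tau V(\tau)$, the function $w$ also satisfies the first relation. Hence $w'-w$ is additive over triangulations.

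By Theorem 1.6, applied to $P$, to the simplices $\sigma$ and to all their facets,
$$\prod_\sigma|\Delta'_\sigma(u_\sigma)|=|\operatorname{lc}_\omega\Delta'_P|\prod_\tau V(\tau)^{2V(\tau)} .$$
Taking absolute values in (4), we get $\gamma_P\equiv\prod_\sigma\gamma_\sigma$ modulo squares.

If $V(\sigma)=1$, then $Z(u_\sigma)$ is the complement of $n+1$ general hyperplanes in $\mathbb P^{n-1}$. Its class is the polynomial $((\mathbb L-1)^n-(-1)^n)/\mathbb L$, whose determinant is $\mathbb L^{w(\sigma)}$. Also $\Delta'_\sigma(u_\sigma)=\pm1$. Thus $w'(\sigma)=w(\sigma)$ and $\gamma_\sigma\equiv1$. Lemma 1.3 now gives
$$w'(P)=w(P),\qquad\gamma_P\equiv1\qquad\text{for all }P.$$

It remains to find the sign of $\Delta'_P$. By (4), the sign of $\operatorname{lc}_\omega\Delta'_P$ is the product of the signs of the numbers $\Delta'_\sigma(u_\sigma)$.

The monomials of $u_\sigma$ all have the same sign in exactly $N(\sigma)$ real orthants. There $u_\sigma$ has no zeros. In every other orthant its zero set is an open $(n-1)$-cell. Hence $e(Z(u_\sigma)(\mathbb R))=(-1)^{n-1}(2^n-N(\sigma))$. Since $\mathbb L(\mathrm{conj})=-1$, formula (3) gives
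$$\operatorname{sign}\Delta'_\sigma(u_\sigma)=(-1)^{w(\sigma)+(V(\sigma)+N(\sigma)-2^n)/2}=\varepsilon(\sigma).$$
So $\Delta'_P=\Delta_P$ for every choice of $\omega$. Lemma 1.10 gives the congruence modulo 4 and the formula over all fields. ∎

## 3. Compact Hypersurfaces and Systems of Equations

The determinant is multiplicative over stratifications. In Subsection 3.1 we apply this to the orbits of a toric variety, and in Subsection 3.2 to the Cayley construction.

### 3.1. Smooth Toric Varieties

Suppose that the toric variety $Y_P$ of $P$ is smooth, and let $X_f\subset Y_P$ be the divisor defined by $f$. Let $\operatorname{Disc}_P\in\mathbb Z[c]$ be the $A$-discriminant of $A=P\cap\mathbb Z^n$. This is the primitive irreducible equation of the set of singular divisors, or $\pm1$ if that set is not a hypersurface. Following [GKZ], call a simplex of a triangulation *massive* if it lies in a face of $P$ of the same dimension.

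**Theorem 3.1.** *Let $n$ be odd. Normalize $\operatorname{Disc}_P$ so that $\operatorname{lc}_\omega\operatorname{Disc}_P$ has the sign $\prod\varepsilon(\rho)$, the product being over the massive simplices of positive dimension. This normalization does not depend on $\omega$, and $\operatorname{Disc}_P$ is a square modulo 4. For every $f$ over any field such that $X_f$ is smooth,*
$$\det H^{n-1}\Big(X_{f,\bar k},\mathbb Q_\ell\big(\tfrac{n-1}2\big)\Big)=[\operatorname{Disc}_P]_f .$$

Over $\mathbb F_q$, let $Q(s)=\det(1-s\,\mathrm{Frob})$ on this cohomology group, and let $b=\deg Q$. The functional equation then reads $s^bQ(1/s)=(-1)^b[\operatorname{Disc}_P]_f(\mathrm{Frob})\,Q(s)$.

**Example 3.2.** If the triangulation is unimodular, the rule says that the leading coefficient is $+1$. This covers, for instance, the K3 surfaces of tridegree $(2,2,2)$ in $(\mathbb P^1)^3$.

For hypersurfaces of degree $d$ in $\mathbb P^n$, take the triangulation with one simplex. Then $\operatorname{lc}_\omega$ is the value at the Fermat polynomial.

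- If $d$ is odd, each of the $2^{n+1}-n-2$ faces of positive dimension has sign $(-1)^{(d-1)/2}$. The product is $(-1)^{(d-1)/2}$.
- If $d$ is even, the $\binom{n+2}3$ edges and triangles have sign $(-1)^{d/2}$, and the other faces have sign $+1$. The product is $(-1)^{\frac d2\cdot\frac{n+1}2}$.

These are the signs found in [S3].

*Proof of Theorem 3.1.* For a face $G$ of a smooth polytope, $E_G$ is a constant times $\prod_{H\subset G}\operatorname{Disc}_H$, the product being over all faces of $G$ [GKZ, Chapter 10, Theorem 1.2]. By Bertini's theorem, nondegenerate polynomials exist in every characteristic, so the constant is $\pm1$.

The polytope $P$ is simple. So the exponent of $\operatorname{Disc}_H$ in $\Delta_G$ is $2\dim G-\dim H$, and $H$ lies in $2^{n-\dim H}$ faces $G$. Hence $\prod_G\Delta_G$ is $\pm\operatorname{Disc}_P$ times a square. For every $\omega$, the stated normalization is the one that makes this sign positive.

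Over $U_{\mathbb Q}$ we have $\det X_f=\prod_G\det Z_G$. By Theorem 2.3 this is $[\operatorname{Disc}_P]$ times a power of $\mathbb L$. By Poincaré duality, the groups outside the middle degree contribute a power of $\mathbb L$. Both characters in the theorem have order at most 2, so they agree over $U_{\mathbb Q}$.

The set of singular divisors is closed in $\operatorname{Spec}\mathbb Z[c]$, so it contains the zero set of $\operatorname{Disc}_P$. Apply Lemma 1.10 to its complement. ∎

### 3.2. Stickelberger's Theorem for Sparse Systems

Let $f_1,\dots,f_r$ have Newton polytopes $P_1,\dots,P_r\subset\mathbb R^n$. For a nonempty set $I$ of indices, put $F_I=\sum_{i\in I}y_if_i(x)$, and let $P_I$ be its Newton polytope. Call the system *nondegenerate* if all the $F_I$ are. In characteristic 0 this holds for generic coefficients. It implies that $Z=\{f_1=\dots=f_r=0\}\subset T$ is smooth of codimension $r$, or empty.

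**Theorem 3.3.** *For a nondegenerate system over any field,*
$$\det Z=\mathbb L^{w}\prod_I[\Delta_{P_I}]_{F_I},$$
*where $I$ runs over the sets with $\dim\sum_{i\in I}P_i=n$, and $w$ depends only on the polytopes. If $r=n$, then $w=0$, and the product is the sign of the Galois action on the roots.*

Thus for $r=n$ over $\mathbb F_q$, the number of Frobenius orbits of roots has the parity of the number of roots exactly when this product is trivial. Over $\mathbb R$, the numbers of real and of complex roots agree modulo 4 exactly when $\prod_I\Delta_{P_I}(F_I)>0$.

*Proof.* Let $W\subset\mathbb P^{r-1}\times T$ be given by $\sum y_if_i=0$. Projecting to $T$, we get the equality of classes
$$[W]=[\mathbb P^{r-2}][T]+\mathbb L^{r-1}[Z].$$
On the other hand, $W$ is the disjoint union of the varieties $Z(F_I)\times\mathbb G_m^{\,j}$, where $j=n-\dim\sum_{i\in I}P_i$. If $j>0$, the determinant of such a variety is a power of $\mathbb L$. If $j=0$, it is given by Theorem 2.3. All Euler characteristics involved depend only on the polytopes, and therefore so does $w$.

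If $r=n$, then $\det Z$ is the sign character, which has finite order. Taking a nondegenerate system over $\mathbb Q$ shows that $w=0$. ∎

## 4. Character Sums

In Subsection 4.1 we attach a point of the torus to every nondegenerate polynomial. In Subsection 4.2 we show that this point and the signed discriminant determine all twisted determinants.

### 4.1. The Product of the Critical Points

Let $f$ be nondegenerate over $\mathbb C$, and let $\beta\in\mathbb C^n$ satisfy $h_\Gamma(\beta)\ne0$ for all $\Gamma$. By (1) and Theorem 1.4(c), the system
$$\theta_if=\beta_if,\qquad i=1,\dots,n,\tag{5}$$
has $V(P)$ roots $\xi$. They are the critical points of $x^{-\beta}f$.

**Definition 4.1.** Put
$$\Pi_P(f)=\prod_\xi\xi\cdot\prod_\Gamma h_\Gamma(\beta)^{-V(\Gamma)\nu_\Gamma}\in T .$$

The same two facts give
$$\Pi_P=(\pm1,\dots,\pm1)\prod_\Gamma E_\Gamma^{\nu_\Gamma}.\tag{6}$$
By continuity, the signs depend neither on $f$ nor on $\beta$. So (6) defines a morphism $U\to T$ over $\mathbb Z$.

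The next lemma finds these signs, by the method of [Kh2, AE]. For an $n$-simplex $\sigma$, let $\zeta_\sigma$ be the product of the $N(\sigma)$ points of $\{\pm1\}^n$ at which all monomials of $u_\sigma$ are equal.

**Lemma 4.2.** *For every generic lifting,*
$$\operatorname{lc}_\omega\Pi_P=\prod_\sigma\Pi_\sigma(u_\sigma)\prod_\tau(-1)^{V(\tau)\nu_\tau}.$$
*The vector of signs of $\Pi_\sigma(u_\sigma)$ is $\zeta_\sigma$. If $V(\sigma)=1$, then $\Pi_\sigma(u_\sigma)=1$.*

◁ Choose $\beta$ outside the hyperplanes of all $(n-1)$-simplices of the triangulation. For $u_\sigma$, system (5) says that the monomials are proportional to the barycentric coordinates of $\beta$. This binomial system has $V(\sigma)$ simple roots.

For each $\sigma$, rescaling $x$ and $f_t$ by powers of $t$ turns $f_t$ into $u_\sigma$ plus terms of higher order. So these simple roots deform to roots of (5) for $f_t$. Different simplices give roots with different valuations, so we obtain all $V(P)$ roots. Hence the leading coefficient of their product is the product of the roots of all the binomial systems. The normalizing factors of the two simplices adjacent to $\tau$ multiply to $(-1)^{V(\tau)\nu_\tau}$. This proves the formula.

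For a single simplex, take $\beta$ to be its barycentre. The normalizing factor is positive, and the roots form the finite group of points at which all monomials of $u_\sigma$ are equal. The product of the elements of a finite abelian group is the product of its elements of order at most 2. Here this is $\zeta_\sigma$. If $V(\sigma)=1$, then $\zeta_\sigma=1$ and all $E_\Gamma(u_\sigma)=\pm1$, so (6) gives the last claim. ▷

### 4.2. The Determinant of Frobenius

Let $n\ge2$, let $f$ be nondegenerate over $\mathbb F_q$, and let $\chi$ be a character of $T(\mathbb F_q)$. Write
$$\exp\Big((-1)^n\sum_{r\ge1}\frac{s^r}r\sum_{x\in Z(f)(\mathbb F_{q^r})}\chi(\operatorname{Norm}x)\Big)=\frac{\prod_i(1-\alpha_is)}{\prod_j(1-\alpha'_js)},$$
and put $D(f,\chi)=\prod\alpha_i/\prod\alpha'_j$. By the trace formula, this is the value of $\det(Z(f),\chi)^{(-1)^{n-1}}$ at Frobenius.

For a character $\lambda$ of $\mathbb F_q^*$, let $g(\lambda)=-\sum_{s\ne0}\lambda(s)\psi(s)$, where $\psi$ is a fixed nontrivial additive character. In particular $g(1)=1$.

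**Theorem 4.3.** *For every $\chi$,*
$$D(f,\chi)=q^{((n-1)V(P)-S(P))/2}\;[\Delta_P]_f(\mathrm{Frob})\;\chi(\Pi_P(f))\prod_\Gamma g(\chi_\Gamma)^{V(\Gamma)} .$$

Applied to the hypersurface $y=f(x)$, the theorem also covers the sums $\sum_x\lambda(f(x))\chi(x)$.

**Example 4.4.** Let $f=a+bx+cy+dxy$ and $\chi(x,y)=\lambda(x)$ with $\lambda\ne1$. The character sum is $-\lambda(-a/b)-\lambda(-c/d)$, so $D=\lambda(ac/bd)$. Here $\Delta_P$ is a square, and the first coordinate of $\Pi_P$ is $-ac/bd$. The theorem gives $q^{-1}\lambda(-ac/bd)\,g(\lambda)g(\lambda^{-1})$, which is the same number.

We first compute the geometric monodromy of the twisted determinant.

**Lemma 4.5.** *Let $\gamma$ be a loop in $U(\mathbb C)$. For a character $\chi\colon\pi_1(T(\mathbb C))\to\mathbb C^*$, let $d(\chi)$ be the monodromy of $\det(Z(f),\chi)^{(-1)^{n-1}}$ along $\gamma$. Then $d(\chi)=d(1)\,\chi(\Pi_P\circ\gamma)$.*

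◁ By Poincaré duality we may use homology with local coefficients. The monodromy acts on the chains of the preimage of $Z(f)$ in the universal covering of $T$. These form a perfect complex over the Laurent polynomial ring $\mathbb C[\pi_1(T)]$. The determinant is a unit of this ring, so $d(\chi)=d(1)\chi(v)$ for some $v\in\pi_1(T)$. We have to show that $v$ is the class of $\Pi_P\circ\gamma$.

Replace $f$ by $f(x^K)$. The cohomology of the new hypersurface twisted by $\chi^K$ is the sum of the cohomologies of the old one twisted by $\chi\chi'$, over all $\chi'$ with $(\chi')^K=1$. So $v$ is multiplied by $K^{n-1}$. By (2) and (6), the class of $\Pi_P\circ\gamma$ is multiplied by $K^{n-1}$ as well. After a dilation and a translation, we may therefore assume that the origin and the standard basis vectors are interior to $P$.

Adding a generic linear function then makes the critical points of $f$ nondegenerate, with distinct critical values. So we may move $\gamma$ into the Zariski open set of such polynomials. As in Lemma 2.5, all levels of $f$ are transversal to the toric boundary. Up to homotopy, $T$ is therefore obtained from $Z(f)$ by attaching one $n$-dimensional Lefschetz thimble for each critical point $\xi$.

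A distinguished system of paths from 0 to the critical values gives an isomorphism
$$H_n(T,Z(f);\mathcal L_\chi)\cong\bigoplus_\xi(\mathcal L_\chi)_\xi ,$$
and the other relative groups vanish. An elementary change of the paths adds a multiple of one thimble to another. So the determinant of this space is identified with $\bigotimes_\xi(\mathcal L_\chi)_\xi$, canonically up to sign. The homology of $T$ has no monodromy. Hence $d(\chi)$ is, up to sign, the value of $\chi$ on the loop traced by $\prod_\xi\xi$. By Definition 4.1 with $\beta=0$, this loop is a translate of $\Pi_P\circ\gamma$. As this holds for all $\chi$, its class is $v$. ▷

*Proof of Theorem 4.3.* Take $m=q-1$ and a homomorphism $\mathcal O_m\to\mathbb F_q$, and regard $\chi$ as a character of $\mu_m^n$.

Minkowski's relation $\sum_\Gamma V(\Gamma)\nu_\Gamma=0$ gives $\prod_\Gamma\chi_\Gamma^{V(\Gamma)}=1$. For such a family of characters, the products $\prod_\Gamma g(\chi_\Gamma)^{V(\Gamma)}$ over the residue fields of $\mathcal O_m$ are the Frobenius values of a character $J_P$ of $\pi_1(\operatorname{Spec}\mathcal O_m)$ ([W], [De, Section 6]).

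Consider the character of $\pi_1(U\otimes\mathcal O_m)$
$$\delta(P)=\Big(\frac{\det(Z,\chi)}{\det Z}\Big)^{(-1)^{n-1}}\otimes\big(\Pi_P^*\mathcal L_\chi\otimes J_P\big)^{-1}.$$
By Theorem 2.3, it suffices to show that it is trivial. The base is normal, so we may check this over $k=\mathbb Q(\mu_m)$. By Lemma 4.5, $\delta(P)$ is geometrically trivial. It is thus a character of $\operatorname{Gal}(\bar k/k)$, and can be evaluated at any nondegenerate polynomial.

Evaluate it at $f_t$, and compare each of its three ingredients with the product of the corresponding ones for the polynomials $u_\sigma$.

- By Lemma 2.8, the first factor equals the product over the simplices times $\prod_{\chi_\tau\ne1}\mathbb L^{-V(\tau)}$.
- By Lemma 4.2, the value of $\Pi_P^*\mathcal L_\chi$ equals the product over the simplices times the fibre of $\mathcal L_\chi$ at $\prod_\tau(-1)^{V(\tau)\nu_\tau}$.
- We have $g(\lambda)g(\lambda^{-1})=\lambda(-1)q'$ for $\lambda\ne1$ over a field with $q'$ elements. So at every Frobenius, $J_P=\prod_\sigma J_\sigma\prod_{\chi_\tau\ne1}(\chi_\tau(-1)q')^{-V(\tau)}$.

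By Chebotarev's theorem these corrections cancel. Hence $\delta(P)=\prod_\sigma\delta(\sigma)$.

For a simplex of volume 1 we may take $u_\sigma=1+x_1+\dots+x_n$. Over every finite field $\mathbb F$ that is an $\mathcal O_m$-algebra,
$$|\mathbb F|\sum_{x\in Z(u_\sigma)(\mathbb F)}\chi(x)=\sum_{x\in T(\mathbb F)}\chi(x)+(-1)^{n+1}\prod_\Gamma g(\chi_\Gamma),$$
where $\chi$ stands for the trace function of $\mathcal L_\chi$. The first sum on the right is the trace on the class $0$ or $(\mathbb L-1)^n$. For $n\ge2$ this class has rank 0 and trivial determinant. So the first factor of $\delta(\sigma)$ is $J_\sigma$. Since $\Pi_\sigma(u_\sigma)=1$, we get $\delta(\sigma)=1$. By Lemma 1.3, $\delta(P)=1$ for all $P$. ∎
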